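\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\D}{\Delta}
\newcommand{\tw}{\tau_\omega}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{setup}[thm]{Set up}
\numberwithin{equation}{section}

\title[Uniform stability of test ideals]{A sharp uniform bound for test ideals of Weil divisors with small multiplicity}
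\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an $F$-finite normal scheme and $\D$ an $\R$-Weil divisor on $X$.
We find a single $\delta>0$ such that, at every point of $X$, the test ideal $\tau(X,\D)$ is unchanged when we add to $\D$ an effective $\R$-Weil divisor of multiplicity less than $\delta$.
This removes the $\R$-Cartier hypothesis and the dependence on the point from a theorem of Sato.
It follows from an explicit containment of test ideals, valid for all multiplicities less than one, whose coefficients are optimal in every characteristic.
As an application, for projective log $\Q$-Gorenstein pairs we choose $\delta$ in terms of the dimension, the degree and the Cartier index alone, independently of the characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Noetherian normal scheme of characteristic $p>0$ which is \emph{$F$-finite}, that is, has finite Frobenius morphism.
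To an $\R$-Weil divisor $\D$ on $X$ one attaches the \emph{test ideal} $\tau(X,\D)$, the counterpart of the multiplier ideal.
We study how it changes at a point $P$, not necessarily closed, when we add to $\D$ an effective divisor $E=\sum a_iE_i$ of small \emph{multiplicity}
\[
\mult_P(E):=\sum_{E_i\ni P}a_i\,\mathrm{e}(\sO_{E_i,P}).
\]
Here the $E_i$ are prime divisors and $\mathrm{e}$ is the Hilbert--Samuel multiplicity.

The model is the fact that a divisor of multiplicity less than one on a smooth complex variety has trivial multiplier ideal \cite[Proposition 9.5.13]{Laz}.
Sato \cite[Main Theorem]{Sat} proved that for each $P\in X$ there is $\delta>0$ with $\tau(X,\D+E)_P=\tau(X,\D)_P$ for all effective $\R$-Cartier $E$ with $\mult_P(E)<\delta$.
This constant depends on $P$ and is not explicit.

The later refinements known to us concern strongly $F$-regular singularities.
For these, with $\D=0$ and $E$ $\R$-Cartier, a result of Polstra \cite[Main Theorem 2]{Pol} makes $\delta$ independent of $P$.
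Luo--Polstra \cite[Main Theorem 1]{LP} bound the local constant below by half the $F$-pure threshold of a Jacobian determinant, divided by an Izumi constant because they use orders instead of multiplicities.
They, and independently Ajit--Apsley \cite{AA}, obtain bounds independent of $p$ for the reductions of a fixed klt singularity.
Iwane \cite{Iwa} gives a mixed characteristic version of Sato's theorem for BCM-regular pairs.

We treat all normal singularities, all points at once, and Weil divisors, and we determine the optimal bound.
It involves the function
\[
h_p(\mu):=\inf_{j\in\Z}\ \bigl(2\lceil \mu/p^j\rceil-1\bigr)\,p^j\qquad(\mu>0),
\]
which satisfies $\mu\le h_p(\mu)\le 2\mu$ and $h_p(1)=1$.

\begin{mainthm}[Theorem \ref{main}, Corollary \ref{uniform}, Proposition \ref{sharp}]
Let $X$ be an $F$-finite Noetherian normal scheme of characteristic $p$, and let $\D$ be an $\R$-Weil divisor on $X$.
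\begin{enumerate}
\item There is $\delta>0$ such that $\tau(X,\D+E)_P=\tau(X,\D)_P$ for every $P\in X$ and every effective $\R$-Weil divisor $E$ with $\mult_P(E)<\delta$.
\item Suppose that $X=\Spec R$ is integral. Let $x_1,\dots,x_n\in R$ be any $p$-basis of the fraction field of $R$, let $K=\Div(dx_1\wedge\dots\wedge dx_n)$, and let $S$ be the reduced support of the fractional part of $\D$. If $0<\mu\le1$, then
\[
\tau\bigl(X,\D+h_p(\mu)K+\mu S\bigr)_P\subseteq\tau(X,\D+E)_P
\]
for every $P\in X$ and every effective $\R$-Weil divisor $E$ with $\mult_P(E)<\mu$.
\item For every $p$ and every $\mu\in(0,1]$, statement \textup{(2)} becomes false if either of the coefficients $h_p(\mu)$ and $\mu$ is decreased. For $\mu>1$ it is false with any coefficients.
\end{enumerate}
\end{mainthm}

For a variety over a perfect field, $K$ can be the ramification divisor of any separable Noether normalization.
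By (2), one can take for $\delta$ the minimum of $1$ and the smallest $F$-jumping number of $2K+S$ with respect to $(X,\D)$.
There are singular examples in which this value is exactly the best constant (Remark \ref{exact}).
The optimality in (3) is among Weil divisors.
If only $\R$-Cartier divisors $E$ are allowed, the best coefficient of $K$ lies between $h_p(\mu/2)$ and $h_p(\mu)$, and we do not determine it (Remark \ref{cartier}).

The proof uses two known ideas.
As in \cite{Sat}, we dominate $E$ by a divisor coming from a power series subring.
As in \cite[Section 3]{LP} and \cite[Section 2]{AA}, we differentiate its equation and clear denominators with the square of a Jacobian.
To these we add a sharp estimate for the poles of the differential operators, which produces $h_p$, and a specialization argument, which makes one divisor $K$ work at all points.

Since the bound involves a single divisor, it can be followed in families.

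\begin{thm}\label{bounded}
For positive integers $d,b,r$ there is $\delta=\delta(d,b,r)>0$ with the following property.
Let $X\subseteq\mathbb{P}^N_k$ be a normal projective variety of dimension $d$ over an algebraically closed field $k$ of any positive characteristic.
Let $\D$ be an effective $\Q$-Weil divisor such that $r(K_X+\D)$ is Cartier, and assume that $\deg X\le b$ and $\deg\D\le b$.
Then $\tau(X,\D+E)_P=\tau(X,\D)_P$ for every $P\in X$ and every effective $\R$-Weil divisor $E$ with $\mult_P(E)<\delta$.
\end{thm}

The pair need not be klt or log canonical.
The main theorem reduces Theorem \ref{bounded} to a lower bound for one $F$-jumping number in a family over $\Z$.
We obtain that bound from Takagi's comparison of multiplier ideals and test ideals \cite{Tak} by Noetherian induction.

\section{Preliminaries}

In Sections 2 and 3, $R$ is an $F$-finite Noetherian normal domain of characteristic $p$ with fraction field $L$, and $[L:L^p]=p^n$.
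Such a ring is excellent \cite{Kun}.
Divisors are Weil divisors on $\Spec R$, and $q$ always denotes $p^e$.

\subsection{The Cartier operator}
Put $I_e=\{0,\dots,q-1\}^n$, and $\gamma^*=(q-1,\dots,q-1)-\gamma$ for $\gamma\in I_e$.
A tuple $x=(x_1,\dots,x_n)$ is a \emph{$p$-basis} of a domain $A$ if the monomials $x^\gamma$, $\gamma\in I_e$, form a basis of $A$ over $A^q$ for $e=1$, and hence for all $e$.
In an $F$-finite regular local ring, a regular system of parameters together with lifts of a $p$-basis of the residue field is a $p$-basis.

Differentials are taken over $\F_p$.
Let $\omega_L=\bigwedge^n\Omega_L$ and $dx=dx_1\wedge\dots\wedge dx_n$.
Then $x\in L^n$ is a $p$-basis of $L$ if and only if $dx\ne0$, so $R$ contains a $p$-basis of $L$.
The iterates of the Cartier operator $C\colon\omega_L\to\omega_L$ are additive, satisfy $C^e(g^q\eta)=gC^e(\eta)$, and are given in \emph{every} $p$-basis $x$ by
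\begin{equation}\label{C}
C^e(fx^{\gamma^*}dx)=f_\gamma\,dx,\qquad\text{where } f=\sum_{\gamma\in I_e}f_\gamma^q\,x^\gamma
\end{equation}
(see \cite[Section 9.2]{GS}).

Let $Z$ be a prime divisor with local ring $V$, and let $y$ be a $p$-basis of $V$.
We set $\ord_Z(g\,dy)=\ord_Z(g)$.
This defines the canonical divisor $\Div(\eta)$ of a nonzero $\eta\in\omega_L$.
If $x\in R^n$ is a $p$-basis of $L$, then $\Div(dx)\ge0$.
For an $\R$-divisor $D$ put
\[
R(D)=\{f\in L\mid \Div(f)+D\ge0\},\qquad \omega(D)=\{\eta\in\omega_L\mid\Div(\eta)+D\ge0\},
\]
zero included, and write $\omega=\omega(0)$.

\begin{lem}\label{dual}
Let $\psi\colon L\to\omega_L$ be additive with $\psi(g^qf)=g\psi(f)$ for all $f,g\in L$.
Then $\psi(f)=C^e(f\eta)$ for a unique $\eta\in\omega_L$.
For integral divisors $D$ and $D'$, we have $\psi(R(D))\subseteq\omega(-D')$ if and only if $\eta\in\omega(-D-qD')$.
In particular, $C^e(\omega(-qD'))\subseteq\omega(-D')$.
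\end{lem}

\begin{proof}
Let $y$ be a $p$-basis of $L$ and write $\psi(y^{\gamma^*})=g_\gamma\,dy$.
By \eqref{C}, the required form is $\eta=\sum g_\gamma^qy^\gamma\,dy$.
If $y$ is a $p$-basis of the local ring $V$ of a prime divisor, this formula shows that $\psi(V)\subseteq V\,dy$ if and only if $\eta\in V\,dy$.
The second assertion can be checked over each such $V$, where $D$ and $D'$ are principal, so it follows.
\end{proof}

\subsection{Test ideals}
For $\D\ge0$, the test ideal $\tau(R,\D)$ is the smallest nonzero ideal $I$ with $\phi(F^e_*I)\subseteq I$ for all $e\ge1$ and all $\phi\in\Hom_R(F^e_*R(\lceil(q-1)\D\rceil),R)$.
It exists, commutes with localization, and satisfies $\tau(R,\D+\Div(f))=f\tau(R,\D)$.
These properties extend the definition to arbitrary $\D$ and to schemes; see \cite[Section 2.2]{Sat}.
For an $\R$-divisor $\Gamma$ we use the test module
\[
\tw(\Gamma):=\tau(R,\Gamma-\Div(\theta))\cdot\theta\subseteq\omega_L,
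\]
which does not depend on the nonzero form $\theta$.
The next lemma is standard (cf.\ \cite{BSTZ}); we prove it in the form that we need.

\begin{lem}\label{test}
Let $\Gamma$ be an $\R$-divisor.
\begin{enumerate}
\item There is $0\ne c\in R$ with $C^e(c\,\omega(-q\Gamma))\subseteq\tw(\Gamma)$ for all $e\ge1$.
\item For all $0\ne c\in R$ and $e_0\ge1$, we have $\tw(\Gamma)\subseteq\sum_{e\ge e_0}C^e(c\,\omega(-q\Gamma))$.
\item The module $\tw(\Gamma)$ decreases as $\Gamma$ increases, and $\tw(\Gamma)=C^e(\tw(q\Gamma))$. If $\Gamma$ is integral, then $\tw(\Gamma)\subseteq\omega(-\Gamma)$.
\item If $H$ is an effective $\R$-divisor, then $\tw(\Gamma+\epsilon H)=\tw(\Gamma)$ for $0<\epsilon\ll1$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\theta$ with $\D:=\Gamma-\Div(\theta)\ge0$.
By Lemma \ref{dual}, the maps $\phi$ in the definition of $\tau(R,\D)$ are given by $\phi(f)\theta=C^e(f\eta)$ with $\eta\in\omega(\D-q\Gamma)$.
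Thus (1) holds for any nonzero $c\in\tau(R,\D)$.
For (2), take $0\ne g\in R(-\D)$.
The maps $\phi$ are closed under composition, so the nonzero ideal generated by the elements $\phi(gc)$ with $e\ge e_0$ is stable under all of them.
It therefore contains $\tau(R,\D)$, and (2) follows from $g\,\omega(\D-q\Gamma)\subseteq\omega(-q\Gamma)$.
By (1), equality holds in (2) for sufficiently divisible $c$, which gives (3).

For (4), take nonzero $c\in\tau(R,\D+H)$ and $g\in R(-H)$.
This $c$ satisfies (1) for all $\Gamma+\epsilon H$ with $0\le\epsilon\le1$.
By (2) and finite generation, $\tw(\Gamma)\subseteq\sum_{e=1}^{e_1}C^e(cg\,\omega(-q\Gamma))$ for some $e_1$.
The right side lies in $\tw(\Gamma+\epsilon H)$ when $\epsilon\le p^{-e_1}$.
\end{proof}

\subsection{The function $h_p$}
Write $h=h_p$.
On positive integers it is the diagonal of the Hopf--Stiefel function in characteristic $p$ (see \cite{EK,Pla}).
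We need only the following facts.

\begin{lem}\label{h}
The function $h$ is nondecreasing and left continuous, and $h(p\mu)=p\,h(\mu)$.
If $m$ is a positive integer, the infimum defining $h(m)$ is attained at some $j\ge0$, and there are integers $0\le i,i'<m$ with
\[
i+i'\ge h(m)-1\qquad\text{and}\qquad p\nmid\tbinom{i+i'}{i}.
\]
\end{lem}

\begin{proof}
Each term of the infimum is nondecreasing and left continuous.
The terms converge uniformly to $2\mu$ as $j\to-\infty$, and the $j$-th term is at least $p^j$.
Hence $h$ is nondecreasing and left continuous. The scaling rule follows by shifting $j$.
At an integer $m$, the terms with $j<0$ equal $2m-p^j$ and exceed the term with $j=0$.

Let $Q\ge1$ be the least power of $p$ such that all base $p$ digits of $m':=\lfloor(m-1)/Q\rfloor$ are less than $p/2$.
Write $m-1=m'Q+m''$.
Either $Q=1$ or $m''\ge Q/2$, so $Q-1-m''\le m''$.
Take $i=m-1$ and $i'=m'Q+(Q-1-m'')$.
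They add without carries, so $p\nmid\binom{i+i'}{i}$.
Moreover $i+i'+1=(2m'+1)Q=(2\lceil m/Q\rceil-1)Q\ge h(m)$.
\end{proof}

\section{A proof of the main theorem}

We first bound the poles of differential operators (Lemma \ref{poles}).
This yields a containment for each iterate of Frobenius (Proposition \ref{key}), from which the theorem follows.

\subsection{Poles of Hasse derivatives}
Let $t=(t_1,\dots,t_n)$ be variables.
A ring homomorphism $L\to L[[t]]$ which is the identity modulo $(t)$ is $L^q$-linear modulo $(t_1^q,\dots,t_n^q)$.
It is therefore determined by its values on a $p$-basis; we refer to this as \emph{uniqueness}.
For a $p$-basis $x$, the presentations $L=L^q[X_1,\dots,X_n]/(X_i^q-x_i^q)$ give such a homomorphism
\[
T_x\colon L\to L[[t]],\qquad T_x(x_i)=x_i+t_i .
\]
Write $T_x(f)=\sum_\alpha\partial_x^\alpha(f)\,t^\alpha$.
We have $\partial_x^\alpha(x^\gamma)=\binom{\gamma}{\alpha}x^{\gamma-\alpha}$, and $\partial_x^\alpha$ is $L^q$-linear if $|\alpha|<q$.
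In particular $\partial_x^\alpha$ preserves every subring of $L$ which has $x$ as a $p$-basis.

\begin{setup}\label{setup}
Let $x\in R^n$ be a $p$-basis of $L$ and $K=\Div(dx)$.
Let $m$ be an integer with $1\le m\le q$, let $S$ be a reduced effective divisor, and let $D$ be an integral divisor whose coefficients outside $S$ are divisible by $q$.
\end{setup}

\begin{lem}\label{poles}
In Set up \ref{setup}, if $|\alpha|<m$, then
\[
\partial_x^\alpha\bigl(R(D)\bigr)\subseteq R\bigl(D+h(m)K+mS\bigr).
\]
\end{lem}

\begin{proof}
Let $V$ be the local ring of a prime divisor $Z$, and let $y$ be a $p$-basis of $V$ such that $y_1$ is a uniformizer.
Write $T_y(x)=x+Mt+H(t)$, where $M$ is an $n\times n$ matrix over $V$ and the entries of $H$ lie in $(t)^2V[[t]]$.
Put $J=\det M$. Then $dx=J\,dy$, so $J$ is a local equation of $K$.

\emph{Step 1: for all $\beta$, we have $\partial_x^\beta(J^{-1}V)\subseteq J^{-2|\beta|-1}V$.}
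This is the argument of Tougeron's implicit function theorem; compare \cite[Lemma 3.1]{LP} and \cite[Section 2]{AA}.
The entries of $H_1(t)=J^{-2}H(Jt)$ lie in $(t)^2V[[t]]$.
By successive approximation, the equation
\[
w=\mathrm{adj}(M)\bigl(t-H_1(w)\bigr)
\]
has a solution $w$ with entries in $(t)V[[t]]$.
It satisfies $JMw+H(Jw)=J^2t$.
Thus $\sigma(f):=T_y(f)(Jw)$ sends $x$ to $x+J^2t$, and uniqueness gives
\[
\sigma(f)=\sum_\beta J^{2|\beta|}\partial_x^\beta(f)\,t^\beta .
\]
By its definition, $\sigma(V)\subseteq V[[t]]$ and $\sigma(J)\in J\cdot(1+(t)V[[t]])$.
Hence $\sigma(J^{-1}V)\subseteq J^{-1}V[[t]]$, as claimed.

\emph{Step 2: if $|\alpha|<m$, then $\partial_x^\alpha(V)\subseteq J^{-h(m)}V$.}
Choose $Q=p^j\ge1$ with $h(m)=(2\lceil m/Q\rceil-1)Q$.
Write $f\in V$ as $\sum_{\gamma\in I_j}f_\gamma^Qx^\gamma$.
Since $C^j(V\,dy)\subseteq V\,dy$, formula \eqref{C} shows that $f_\gamma\in J^{-1}V$.
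Now
\[
T_x(f)=\sum_\gamma T_x(f_\gamma)^Q(x+t)^\gamma .
\]
So $\partial_x^\alpha(f)$ is a $V$-linear combination of the elements $\partial_x^\beta(f_\gamma)^Q$ with $Q|\beta|\le|\alpha|$.
Here $|\beta|\le\lceil m/Q\rceil-1$, and by Step 1 these elements lie in $J^{-h(m)}V$.

\emph{Step 3: conclusion.}
If $Z\not\subseteq S$, then $R(D)V$ is generated by a $q$-th power, and the required bound along $Z$ follows from Step 2 by $L^q$-linearity.
Suppose that $Z\subseteq S$.
Uniqueness gives $T_x(f)=T_y(f)(T_x(y)-y)$.
Therefore
\[
\partial_x^\alpha=\sum_{|\gamma|\le|\alpha|}c_\gamma\,\partial_y^\gamma,
\]
where $c_\gamma$ is the coefficient of $t^\alpha$ in $(T_x(y)-y)^\gamma$.
Expanding this product, we see that $c_\gamma$ is a $V$-linear combination of elements of $\partial_x^\alpha(V)$, so $c_\gamma\in J^{-h(m)}V$.
Finally, $T_y(y_1^ig)=y_1^i(1+t_1/y_1)^i\,T_y(g)$ for $i\in\Z$ and $g\in V$.
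Hence $\ord_Z\partial_y^\gamma(f)\ge\ord_Z(f)-|\gamma|$ for all $f\in L$, and so
\[
\ord_Z\partial_x^\alpha(f)\ge\ord_Z(f)-h(m)\ord_Z(J)-m.\qedhere
\]
\end{proof}

\subsection{The Cartier operator on local rings}

\begin{prop}\label{key}
In Set up \ref{setup}, assume that $(R,\m,k)$ is local.
Let $G$ be an effective integral divisor with $\mult_\m(G)<m$.
Then
\[
C^e\bigl(\omega(-D-h(m)K-mS)\bigr)\subseteq C^e\bigl(\omega(-D-G)\bigr).
\]
\end{prop}

\begin{proof}
We may assume that $d:=\dim R>0$.

\emph{Step 1: reduction to the complete case.}
Let $R'$ be the completion of the strict henselization of $R$.
It is an $F$-finite normal local domain, faithfully flat over $R$, with maximal ideal $\m R'$, and
\[
R'\otimes_RF^e_*R\cong F^e_*R'.
\]
By this isomorphism, a $p$-basis of $R_\fp$ is a $p$-basis of $R'_{\fp'}$ for every prime $\fp'$ over $\fp$.
So the Cartier operators of $R$ and $R'$ are compatible, and divisors of forms commute with pullback.
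For an integral divisor $B$ with pullback $B'$, flatness gives $\omega(B')=\omega(B)R'$.
As $R'$ is generated by $R$ over $(R')^q$, we get $C^e(\omega(B'))=C^e(\omega(B))R'$.
By excellence, the pullback of a prime divisor is reduced, and it has the same multiplicity.
By faithful flatness we may thus assume that $R$ is complete and contains $\F:=\overline{\F}_p$.
Then $[k:k^p]=p^{n-d}$, since $R$ is finite over a power series ring over $k$.

Call a $p$-basis $z\in R^n$ of $L$ \emph{adapted} if $(z_1,\dots,z_d)$ is a reduction of $\m$ and $z_{d+1},\dots,z_n$ lift a $p$-basis of $k$.

\emph{Step 2: the case where $x$ is adapted.}
There is a coefficient field $k\subseteq R$ containing $x_{d+1},\dots,x_n$ \cite[Theorem 28.3 and its proof]{Mat}.
The ring $R$ is finite over $A=k[[x_1,\dots,x_d]]$, and $x$ is a $p$-basis of $A$.
Write $G=\sum m_iV(\fp_i)$.
Each $\fp_i\cap A$ has height one, so it is generated by an element $a_i$.
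The domain $R/\fp_i$ is a finite extension of $A/a_iA$ with the same residue field.
By \cite[Theorems 14.8 and 14.13]{Mat},
\[
\ord_A(a_i)=\mathrm{e}(A/a_iA)\le\mathrm{e}(\m_A,R/\fp_i)=\mathrm{e}(R/\fp_i).
\]
Thus $a=\prod a_i^{m_i}$ lies in $R(-G)$ and has order less than $m$ in $A$.
Choose a monomial $x^\alpha$ in $x_1,\dots,x_d$ which occurs in $a$ and has $|\alpha|<m$.
On $A$, the operator $\partial_x^\alpha$ is the usual Hasse derivative of power series, because both are $A^q$-linear and they agree on the $x^\gamma$.
Hence $u=\partial_x^\alpha(a)$ is a unit.

Let $\eta\in\omega(-D-h(m)K-mS)$, and define $\psi(f)=C^e(u^{-1}\partial_x^\alpha(f)\,\eta)$.
By Lemma \ref{poles}, $\psi(R(D))\subseteq C^e(\omega)\subseteq\omega$.
By Lemma \ref{dual}, there is $\eta'\in\omega(-D)$ with $\psi(f)=C^e(f\eta')$ for all $f$.
Therefore
\[
C^e(\eta)=\psi(a)=C^e(a\eta')\in C^e(\omega(-D-G)).
\]

\emph{Step 3: the general case.}
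Let $y$ be a tuple of generators of $\m$, let $b$ be a tuple lifting a $p$-basis of $k$, and put $w=(y,b)$.
By Nakayama's lemma $R=R^p[w]$, so the $dw_j$ generate $\Omega_R$.
For a matrix of variables $\Lambda$ with $n$ rows, define a polynomial $\Phi\in L[\Lambda]$ by
\[
\bigwedge_{i=1}^n\Bigl(\sum_j\Lambda_{ij}\,dw_j\Bigr)=\Phi(\Lambda)\,dx .
\]
Expressing the $dx_i$ in terms of the $dw_j$, we find a matrix $\Lambda_0$ \emph{with entries in $R$} such that $\Phi(\Lambda_0)=1$.
In particular $\Phi\ne0$.

Now let $\Lambda$ be a general matrix \emph{with entries in $\F$}.
Then $\Phi(\Lambda)\ne0$.
Row operations over $\F$ turn $\Lambda w$ into a tuple $z=(\Lambda'y,\ b+\Lambda''y)$, where $\Lambda'$ is a general matrix with $d$ rows.
The entries of $\Lambda'y$ generate a reduction of $\m$ by \cite[Theorem 14.14]{Mat}.
(A dense open condition over $k$ or over $L$ holds on a dense open set of $\F$-points.)
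So $z$ is adapted, and $\Div(dz)=K+\Div(\Phi(\Lambda))$.

Put $W=\omega(-D-h(m)K-mS)$ and $W'=C^e(\omega(-D-G))$.
Expand $\Phi^{h(m)}=\sum_\nu\Phi_\nu\Lambda^\nu$ with $\Phi_\nu\in L$.
For $\eta\in W$, Step 2 applied to $z$ gives
\[
\sum_\nu(\Lambda^\nu)^{1/q}\,C^e(\Phi_\nu\eta)=C^e\bigl(\Phi(\Lambda)^{h(m)}\eta\bigr)\in W'.
\]
Modulo $W'$, the left side is a polynomial in the $\Lambda_{ij}^{1/q}$ with coefficients in the $\F$-vector space $\omega_L/W'$, and it vanishes on a dense set.
Hence $C^e(\Phi_\nu W)\subseteq W'$ for every $\nu$.
Since $W$ is an $R$-module, we conclude that
\[
C^e(\eta)=C^e\bigl(\Phi(\Lambda_0)^{h(m)}\eta\bigr)=\sum_\nu C^e(\Phi_\nu\cdot\Lambda_0^\nu\eta)\in W'.\qedhere
\]
\end{proof}

\subsection{The containment and uniform stability}

\begin{thm}\label{main}
Let $x\in R^n$ be a $p$-basis of $L$ and $K=\Div(dx)$.
Let $\D$ be an $\R$-divisor, and let $S$ be the sum of the prime divisors whose coefficient in $\D$ is not an integer.
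If $P\in\Spec R$ and $E$ is an effective $\R$-divisor with $\mult_P(E)<\mu\le1$, then
\[
\tau\bigl(R,\D+h(\mu)K+\mu S\bigr)_P\subseteq\tau(R,\D+E)_P .
\]
\end{thm}

\begin{proof}
Replace $R$ by $R_P$ and put $\Gamma=K+\D$.
Choose $c$ as in Lemma \ref{test} (1) for $\Gamma+E$, and set
\[
D=\lceil q\Gamma\rceil,\qquad G=\lceil qE\rceil+\Div(c),\qquad m=\lfloor\mu q\rfloor .
\]
The coefficients of $D$ outside $S$ are divisible by $q$.
Since $\mult_P(G)=q\mult_P(E)+O(1)$, there is $e_0$ such that $\mult_P(G)<m\le q$ for $e\ge e_0$.
By Lemma \ref{h}, $h(m)$ is an integer and $h(m)\le q\,h(\mu)$.
So for $e\ge e_0$, Proposition \ref{key} gives
\begin{align*}
C^e\bigl(\omega(-q(\Gamma+h(\mu)K+\mu S))\bigr)&\subseteq C^e\bigl(\omega(-D-h(m)K-mS)\bigr)\\
&\subseteq C^e\bigl(\omega(-D-G)\bigr)\\
&\subseteq C^e\bigl(c\,\omega(-q(\Gamma+E))\bigr)\subseteq\tw(\Gamma+E).
\end{align*}
By Lemma \ref{test} (2), $\tw(\Gamma+h(\mu)K+\mu S)\subseteq\tw(\Gamma+E)$.
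Dividing by $dx$ proves the theorem.
\end{proof}

\begin{cor}\label{uniform}
Let $X$ be an $F$-finite Noetherian normal scheme and $\D$ an $\R$-Weil divisor on $X$.
There is $\delta>0$ such that $\tau(X,\D+E)_P=\tau(X,\D)_P$ for all $P\in X$ and all effective $\R$-Weil divisors $E$ with $\mult_P(E)<\delta$.
\end{cor}

\begin{proof}
The scheme $X$ is covered by finitely many integral affine open sets, so we may assume that $X=\Spec R$.
Take $K$ and $S$ as in Theorem \ref{main}.
By Lemma \ref{test} (4), there is $0<\delta\le1$ with $\tau(R,\D+\delta(2K+S))=\tau(R,\D)$.
Since $h(\delta)\le2\delta$, Theorem \ref{main} with $\mu=\delta$ gives $\tau(R,\D)_P\subseteq\tau(R,\D+E)_P$.
The reverse inclusion holds because $E\ge0$.
\end{proof}

\subsection{Optimality}
For $N\ge1$, consider the normal toric ring
\[
R=\overline{\F}_p[u,v,a,b]/(uv-a^Nb^N),
\]
and let $o$ be the origin.
Toric rings are strongly $F$-regular, so $\tw(0)=\omega$.
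The form $\vartheta=\frac{du}{u}\wedge\frac{da}{a}\wedge\frac{db}{b}$ has a simple pole along each of the four toric divisors, and $\omega=R\cdot ab\,\vartheta$.
For $x=(u+v,a,b)$ we have $dx=(u-v)ab\,\vartheta$.
Thus $K=\Div(u-v)$, and $\tw(\Gamma)=\tau(R,\Gamma)\cdot ab\,\vartheta$ for every $\Gamma$.

Put $Z_1=\{u=b=0\}$, $Z_2=\{v=a=0\}$ and $\rho=u/a^N$.
Then $\Div(\rho)=N(Z_1-Z_2)$.
For a constant $\zeta\ne0$ we have $\Div(\rho-\zeta)=G_\zeta-NZ_2$, where
\[
G_\zeta=\{u=\zeta a^N,\ v=\zeta^{-1}b^N\}
\]
is a smooth surface through $o$.
Hence $G^{(m)}:=\Div(\rho^m-1)+mNZ_2$ is effective and has multiplicity $m$ at $o$.
For $j\ge1$ let
\[
W_j=\omega(-jZ_1)+\omega(-jZ_2).
\]
This module is spanned by forms $\chi\vartheta$ with $\chi$ a monomial.
The form $(ab)^j\vartheta$ is not among them, as it has order $j-1$ along $Z_1$ and $Z_2$.

\begin{lem}\label{example}
With this notation, the following hold.
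\begin{enumerate}
\item If $mN\ge jq$, then $\tw(G^{(m)}/q)\subseteq W_j$.
\item If $0\le i,i'<jq/N$ are integers with $p\nmid\binom{i+i'}{i}$, then $(ab)^j\vartheta$ occurs with nonzero coefficient in some element of $\tw(\frac{i+i'}{q}K)$. In particular, $\tw(\frac{i+i'}{q}K)_o\not\subseteq(W_j)_o$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Lemma \ref{test} (3), $\tw(G^{(m)}/q)\subseteq C^e(\omega(-G^{(m)}))$. Moreover
\[
\omega(-G^{(m)})=(\rho^m-1)\,\omega(-mNZ_2)\subseteq\omega(-mNZ_1)+\omega(-mNZ_2),
\]
and $C^e$ maps the right side into $W_j$ by Lemma \ref{dual}.

(2) By Lemma \ref{test} (3), $\tw(\frac{i+i'}{q}K)=C^e((u-v)^{i+i'}\omega)$.
The Laurent monomial $\chi=(ab)^{jq}u^{-i}v^{-i'}$ has order $jq-Ni>0$ or $jq-Ni'>0$ along each toric divisor, so $\chi\vartheta\in\omega$.
For a Laurent monomial $\chi'$ in $u,a,b$, the form $C^e(\chi'\vartheta)$ equals $(\chi')^{1/q}\vartheta$ if $\chi'$ is a $q$-th power, and is zero otherwise.
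So the coefficient of $(ab)^j\vartheta$ in $C^e((u-v)^{i+i'}\chi\vartheta)$ is $\pm\binom{i+i'}{i}\ne0$.
This form is nonzero in $\omega/W_j$.
It stays nonzero after localization at $o$, because $\omega/W_j$ is a graded module for the grading $\deg u=\deg v=N$, $\deg a=\deg b=1$.
\end{proof}

\begin{prop}\label{sharp}
Fix $p$ and $0<\mu\le1$.
In Theorem \ref{main}, neither the coefficient $h(\mu)$ of $K$ nor the coefficient $\mu$ of $S$ can be replaced by a smaller number.
For $\mu>1$, the theorem fails for every choice of the two coefficients.
\end{prop}

\begin{proof}
Let $t<h(\mu)$.
Take $N=q$ and $j=m=\lceil\mu q\rceil-1$, and choose $i,i'<m$ as in Lemma \ref{h}.
Then $(i+i')/q\ge h(m/q)-1/q$, which exceeds $t$ for large $e$ by left continuity.
The divisor $E=G^{(m)}/q$ has multiplicity $m/q<\mu$ at $o$, and Lemma \ref{example} gives $\tau(R,tK)_o\not\subseteq\tau(R,E)_o$.
Here $\D=S=0$.

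For the other assertions, take the affine line with its coordinate, so that $K=0$, and let $P$ be a closed point.
Given $t<\mu$, choose $s>0$ with $t<s<\mu$, and put $\D=(1-s)P$ and $E=sP$.
Then $S=P$, and $\tau(\mathbb{A}^1,\D+tS)_P$ contains $1$, while $\tau(\mathbb{A}^1,\D+E)_P$ does not.
For $\mu>1$, take $\D=0$ and $E=P$.
\end{proof}

\begin{rem}\label{exact}
Suppose that $N\ge2$ divides $p-1$.
Lemma \ref{example} (2) with $j=1$ and $i=i'=(q-1)/N$ shows that $\tau(R,tK)_o=R_o$ for all $t<2/N$.
So by Theorem \ref{main}, the constant $\delta=1/N$ works at $o$ for $\D=0$.
Lemma \ref{example} (1) with $j=1$ and $m=\lceil q/N\rceil$ shows that no larger constant works.
\end{rem}

\begin{rem}\label{cartier}
The principal divisor $\Div(u+v-\zeta a^N-\zeta^{-1}b^N)$ is the sum of $G_\zeta$ and its image under the exchange of $u$ and $v$.
Thus $G^{(m)}$ is contained in a Cartier divisor of multiplicity $2m$ at $o$.
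The proof of Proposition \ref{sharp} then shows that, for $\R$-Cartier divisors $E$, the coefficient of $K$ must still be at least $h(\mu/2)$.
\end{rem}

\section{Application to bounded families}

In this section we bound one $F$-jumping number in a family (Proposition \ref{generic}) and deduce Theorem \ref{bounded}.

\subsection{Test modules in families}

\begin{setup}\label{family}
Let $A$ be a domain of finite type over $\Z$, let $R$ be a finite algebra over $A[x]=A[x_1,\dots,x_d]$, let $f\in R$, and let $r\ge1$ be an integer.
For every homomorphism from $A$ to a perfect field $k$, assume that $R_k=R\otimes_Ak$ is a normal domain and a generically separable extension of $k[x]$, that $f\ne0$ in $R_k$, and that
\[
\D_k:=\tfrac1r\Div(f)-\Div(dx)
\]
is effective.
If $k$ has positive characteristic and $t\in\Q_{>0}$, we call $A\to k$ \emph{$t$-stable} when $\tau(R_k,\D_k+t\Div(f))=\tau(R_k,\D_k)$.
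\end{setup}

For $k$ of characteristic $p$ and $\lambda\in\Q_{\ge0}$, put $M_e(\lambda)=C^e(f^{\lceil q\lambda\rceil}R_k\,dx)$.
The next lemma is a variant of the usual description of test ideals by ascending chains (cf.\ \cite{BSTZ}).

\begin{lem}\label{chain}
The modules $M_e(\lambda)$ increase with $e$, and their union is $\tw(\lambda\Div(f))$.
Let $l\ge1$, and suppose that $M_e(\lambda)=M_{e+1}(\lambda)$ for $\lambda=0,\frac1l,\dots,\frac{l-1}{l}$.
Then $M_e(\lambda)=\tw(\lambda\Div(f))$ for all $\lambda\in\frac1l\Z_{\ge0}$.
\end{lem}

\begin{proof}
The chain increases because $g\,dx=C(g^p(x_1\cdots x_d)^{p-1}dx)$ and $p\lceil q\lambda\rceil\ge\lceil pq\lambda\rceil$.
Lemma \ref{test} (2), with $c$ chosen so that $c\,\omega\subseteq fR_k\,dx$, shows that the union contains $\tw(\lambda\Div(f))$.

Next, the element $c$ of Lemma \ref{test} (1) for $\Gamma=0$ can be replaced by a nonzero multiple in $k[x]$.
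If $q>\deg c$ and $x^\gamma$ occurs in $c$, then $C^e(cx^{\gamma^*}dx)$ is a nonzero constant times $dx$.
So $dx\in\tw(0)$, and Lemma \ref{test} (3) gives $M_e(\lambda)\subseteq\tw(\lambda\Div(f))$.

The last assertion follows by induction on $e$ from the identities $M_e(\lambda+1)=fM_e(\lambda)$ and $M_{e+1}(\lambda)=C(M_e(p\lambda))$.
\end{proof}

\begin{lem}\label{constant}
Whether $A\to k$ is $t$-stable depends only on its kernel $\fp$.
Moreover, the answer is the same at all points of some dense open subset of $V(\fp)$.
\end{lem}

\begin{proof}
Let $w_1,\dots,w_s$ generate $R$ as an $A[x]$-module.
Since $x$ is a $p$-basis of the fraction field of $R_k$, there are identities
\begin{equation}\label{identity}
c^qf^{\lceil q\lambda\rceil}w_j=\sum_{\gamma\in I_e}g_{j\gamma}^q\,x^\gamma\qquad(0\ne c\in k[x],\ g_{j\gamma}\in R_k).
\end{equation}
The elements $w_jx^\gamma$ generate $R_k$ over $R_k^q$.
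So by \eqref{C}, the forms $c^{-1}g_{j\gamma}\,dx$ generate $M_e(\lambda)$.
Hence $M_e(\lambda)$ commutes with extension of the perfect field $k$, and Lemma \ref{chain} gives the first assertion.

Let $l$ be a common denominator of $1/r$ and $t$, and choose $e$ satisfying the hypothesis of Lemma \ref{chain} over $k$.
Consider the identities \eqref{identity}, with a common $c$, for the exponents $e$ and $e+1$ and for the finitely many $\lambda\in\frac1l\Z$ with $0\le\lambda\le1+t$.
They are defined over a finitely generated subring $A'\subseteq k$ containing $A/\fp$.
By generic freeness, we can invert an element of $A'$ so that $c$ is nonzero in every fiber, and so that two of the resulting ideals $(g_{j\gamma})_{j,\gamma}$ agree in a given fiber if and only if they agree in the generic fiber.
Then the hypothesis of Lemma \ref{chain} holds with the same $e$ for every homomorphism from $A'$ to a perfect field.
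For each of them, $t$-stability means $M_e(1/r+t)=M_e(1/r)$, and this holds for all of them or for none.
Finally, the image of $\Spec A'$ contains a dense open subset of $V(\fp)$.
\end{proof}

We use the following theorem of Takagi \cite[Theorem 3.2]{Tak}; see also \cite[Theorem 1]{dFDTT}.
Let $Y$ be a normal variety over an algebraically closed field of characteristic zero, and let $B\ge0$ be a $\Q$-divisor with $K_Y+B$ $\Q$-Cartier.
Given a model over a finitely generated $\Z$-algebra, the multiplier ideal $\mathcal{J}(Y,B)$ reduces to the test ideal at every closed point of a dense open subset of the base.

\begin{prop}\label{generic}
In Set up \ref{family}, there are $t\in\Q_{>0}$ and a dense open set $U\subseteq\Spec A$ all of whose points of positive characteristic are $t$-stable.
\end{prop}

\begin{proof}
If $A$ has positive characteristic, its generic point is $t$-stable for some $t$ by Lemma \ref{test} (4), and we apply Lemma \ref{constant}.

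Otherwise, let $(Y,B)$ be the geometric generic fiber with its boundary.
A log resolution gives $t\in\Q_{>0}$ with $\mathcal{J}(Y,B+t\Div(f))=\mathcal{J}(Y,B)$.
By Chevalley's theorem we may replace $A$ by a finitely generated extension domain over which these data are defined.
By Takagi's theorem, all closed points of a dense open set $U$ are $t$-stable.
If $\fp\in U$ is any point of positive characteristic, the closed points of $U\cap V(\fp)$ are dense in $V(\fp)$.
So $\fp$ is $t$-stable by Lemma \ref{constant}.
\end{proof}

\subsection{Independence of the characteristic}

\begin{proof}[Proof of Theorem \ref{bounded}]
The linear span of $X$ has dimension less than $d+b$, so we may fix $N=d+b$.
The divisor $r\D$ is a sum of at most $rb$ prime divisors, each of degree at most $rb$.
Subvarieties of $\mathbb{P}^N$ of bounded degree, over algebraically closed fields of all characteristics, form a bounded family \cite[Lemme 2.5]{Gro}.
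So there are a scheme $T$ of finite type over $\Z$ and closed subschemes $\mathcal{D}_1,\dots,\mathcal{D}_{rb}\subseteq\mathcal{X}\subseteq\mathbb{P}^N_T$ such that every pair in the theorem has the form
\[
(\mathcal{X}_s,\D_s),\qquad \D_s=\tfrac1r\textstyle\sum_i\mathcal{D}_{i,s},
\]
for an \emph{admissible} geometric point $s$ of $T$.
By this we mean that $\mathcal{X}_s$ is a normal variety of dimension $d$, that each $\mathcal{D}_{i,s}$ is a prime divisor or empty, and that $r(K_{\mathcal{X}_s}+\D_s)$ is Cartier.

Admissibility is a constructible condition by \cite[Sections 9.4, 9.7 and 9.9]{EGA}.
For the Cartier condition, we use that duals of coherent sheaves, and hence the reflexive sheaf of $r(K_{\mathcal{X}_s}+\D_s)$, commute with base change over a dense open subset of an integral base.
By Noetherian induction, it is enough to treat an integral $T$ all of whose geometric points are admissible, and to find a $\delta$ that works over a dense open subset.
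By Chevalley's theorem, we may replace $T$ by any integral affine scheme $\Spec A$ of finite type which dominates it.

Cover the geometric generic fiber by finitely many affine open sets on which the line bundle of $r(K+\D)$ is trivial.
On each of them choose a separable Noether normalization $x$ and a regular function $f$ with $\Div(f)=r(\Div(dx)+\D)$.
For a suitable $A$, these data spread out to an open cover of $\mathcal{X}$ whose members are as in Set up \ref{family}, with $\D_k$ the restriction of $\D_s$.
By Proposition \ref{generic}, after shrinking $\Spec A$ there is a rational $t\in(0,1]$ such that all points of positive characteristic are $t$-stable for every member of the cover.

Put $\delta=t/2$, and consider a member $\Spec R_k$ of the cover of such a fiber.
With $K$ and $S$ as in Theorem \ref{main}, we have $S\le r\D_k$, and therefore
\[
h_p(\delta)K+\delta S\le\delta(2K+S)\le t\Div(f).
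\]
If $\mult_P(E)<\delta$, then Theorem \ref{main} gives
\[
\tau(R_k,\D_k)_P=\tau(R_k,\D_k+t\Div(f))_P\subseteq\tau(R_k,\D_k+E)_P\subseteq\tau(R_k,\D_k)_P .\qedhere
\]
\end{proof}

\end{document}
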